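\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cproof}{\noindent{\it Proof of Claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}\medskip}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Locally Noetherian Schreier varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 08B20; Secondary: 08A30, 08B05}
\keywords{Affine variety, free algebra, Hamiltonian variety,
Nielsen variety, Schreier variety}

\begin{abstract}
A variety is a \emph{Schreier variety} if the subalgebras of its free
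algebras are free. We prove that every Schreier variety is essentially
unary, or is affine, or has a free algebra of finite rank that contains
a free algebra of infinite rank. We classify the Schreier varieties in
which the third possibility fails. These are the ones in which
subalgebras of finitely generated algebras are finitely generated.
This extends the classification of locally finite Schreier varieties
by Kearnes, Moorhead and Szendrei.
\end{abstract}

\maketitle

\section{Introduction}

Subgroups of free groups are free, by Schreier's theorem of 1927
\cite{schreier}, and subgroups of free abelian groups are free abelian.
The two theorems differ in what they say about rank. A subgroup of
$\mathbb Z^n$ has rank at most $n$, while the free group of rank $2$ has
subgroups of infinite rank. We will show that the first kind of behavior
occurs only for varieties of unary algebras and varieties of
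module-like algebras.

Call a variety \textbf{Schreier} if all subalgebras of its free algebras
are free, and \textbf{Nielsen} if the finitely generated ones are.
Kearnes, Moorhead and Szendrei \cite{KMS} proved that the two properties
agree for locally finite varieties. They also proved that, subject to a
convention about constants, a locally finite variety has these
properties exactly when its members are polynomially equivalent to
$G$-sets for a finite group $G$, or to vector spaces over a finite
field. Their proof counts elements of free algebras and then applies
P\'alfy's theorem on finite permutational algebras.

Our first conclusion (Corollary~\ref{alternative}) has no finiteness
hypothesis.

\begin{quote}
{\it If $\V$ is a Schreier variety, then $\V$ is essentially unary, or
$\V$ is affine, or $\F_{\V}(\omega)$ embeds in $\F_{\V}(n)$ for some
finite $n$.}
\end{quote}

Call a variety \textbf{locally Noetherian} if all subalgebras of its
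finitely generated members are finitely generated. Every locally finite
variety is locally Noetherian. The main theorem
(Theorem~\ref{main}) says that the following are equivalent for a
nontrivial variety $\V$:
\begin{enumerate}
\item $\V$ is a locally Noetherian Schreier variety.
\item $\V$ is Schreier, and $\F_{\V}(\omega)$ embeds in no $\F_{\V}(n)$.
\item $\V$ is Schreier, and every subalgebra of $\F_{\V}(n)$ has rank at
most $n$.
\item Up to term equivalence, one of the following holds.
\begin{enumerate}
\item $\V$ is the variety of $M$-sets, possibly with added constants,
for a monoid $M$ whose nonempty left ideals are all isomorphic to $M$
as $M$-sets.
\item $\V$ is an affine variety over a left Noetherian domain $R$ that
satisfies conditions (A1) and (A2) of Section~\ref{free_sec}.
\end{enumerate}
\end{enumerate}
If $\V$ has a constant or is idempotent, the conditions in (4)(b) say
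just that every left ideal of $R$ is principal.

The proof uses subalgebras of uncountable rank, and some use of infinite
rank is unavoidable: the displayed alternative is false for Nielsen
varieties (Example~\ref{nielsen_ex}). We do not know whether every
locally Noetherian Nielsen variety is Schreier, so that part of the
theorem in \cite{KMS} is not extended here.

\section{Ranks of subalgebras of free algebras}\label{rank_sec}

We keep the conventions of \cite[Section~2]{KMS}. Algebras may be empty,
a \textbf{constant} is a $0$-ary term, and term equivalence takes
constants into account. We will use the following fact proved there.
\begin{equation}\label{pseudo}
\parbox{0.82\textwidth}{In a nontrivial Schreier variety, a unary term
satisfying $u(x)\approx u(y)$ is equal to a constant.}
\end{equation}

A variety is \textbf{essentially unary} if each term depends on at most
one variable. It is \textbf{abelian} if its members satisfy the
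\textbf{term condition}
\[
t(\bar a,\bar c)=t(\bar a,\bar d)\quad\Longrightarrow\quad
t(\bar b,\bar c)=t(\bar b,\bar d)
\]
for all terms $t$, and hence for all polynomials $t$. It is
\textbf{affine} if its nonempty members are polynomially equivalent to
modules. An abelian variety with a Maltsev term is affine
\cite{herrmann}.

Write $\F(X)$ or $\F(n)$ for a free algebra of $\V$, and $\gen{S}$ for
the subalgebra generated by $S$. We do not distinguish an algebra from
its universe, or a tuple from the set of its entries. A set is
\textbf{independent} if it freely generates a subalgebra, and it is then
a \textbf{basis} of that subalgebra. Note that
\begin{equation}\label{retract}
\parbox{0.82\textwidth}{if $\bar w$ is a basis of a retract of $\F(X)$
and $X'\cap X=\emptyset$, then $\bar w\cup X'$ is independent in
$\F(X\cup X')$.}
\end{equation}
Indeed, the retraction yields a homomorphism
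$\F(X\cup X')\to\F(\bar u\cup X')$ that fixes $X'$ and sends $\bar w$ to
a tuple $\bar u$ of new variables.

A variety is locally Noetherian if and only if each $\F(n)$ satisfies
the ascending chain condition on subalgebras. The property passes to
subvarieties.

\begin{lm}\label{monotone}
In a nontrivial locally Noetherian variety, $\F(n+1)$ does not embed in
$\F(n)$ and is not generated by $n$ elements.
\end{lm}

\begin{proof}
A surjection $\F(n)\to\F(n+1)$ would split, so it is enough to exclude
an embedding $\varphi\colon\F(\bar x,z)\to\F(\bar x)$. Put $z_0=z$ and
$z_{j+1}=\varphi(z_j)$. Let $\rho$ be the retraction of $\F(\bar x,z)$
onto $\F(\bar x)$ that sends $z$ to $z_1$. By the chain condition there
is a least $j\geq1$ with $z_j\in\gen{z_0,\dots,z_{j-1}}$.

If $j\geq2$, applying $\rho$ gives $z_j\in\gen{z_1,\dots,z_{j-1}}$.
Since $\varphi$ is injective, $z_{j-1}\in\gen{z_0,\dots,z_{j-2}}$,
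contrary to the choice of $j$. So $j=1$, and $z_1=t(z)$ for some term
$t$. Applying $\rho$ and $\varphi$ gives $z_1=t(z_1)=z_2$. Hence
$z=z_1\in\F(\bar x)$, which is impossible in a nontrivial variety.
\end{proof}

\begin{lm}\label{equiv}
For a nontrivial Schreier variety the following are equivalent.
\begin{enumerate}
\item It is locally Noetherian.
\item $\F(\omega)$ embeds in no $\F(n)$.
\item Every subalgebra of $\F(n)$ is free of rank at most $n$.
\end{enumerate}
\end{lm}

\begin{proof}
Lemma~\ref{monotone} gives (1)$\Rightarrow$(3), and
(3)$\Rightarrow$(2) is clear. If (2) holds, the subalgebras of $\F(n)$
are free of finite rank, hence finitely generated. This gives (1).
\end{proof}

\emph{From here to the end of Section~\ref{dich_sec}, $\V$ is a
nontrivial locally Noetherian Schreier variety.} By
Lemma~\ref{monotone}, a finitely generated subalgebra $S$ of a free
algebra has a well defined rank $\rk S$. Moreover,
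\begin{equation}\label{rank}
\parbox{0.82\textwidth}{if $S$ is a homomorphic image of a subalgebra of
an $n$-generated algebra, then $\rk S\leq n$.}
\end{equation}
This is because $S$ is then an image of a subalgebra of $\F(n)$ and,
being free, embeds in $\F(n)$.

The next lemma replaces the counting argument in the proof of
\cite[Theorem~4.1]{KMS}.

\begin{lm}\label{jump}
Let $X$ be finite and nonempty, and let $s\in\F(X\cup Z)\setminus\F(X)$.
Then $\rk\gen{X,s}=|X|+1$.
\end{lm}

\begin{proof}
We may assume that $Z=\bar z$ is finite and disjoint from $X$. Suppose
that $\gen{X,s}$ is generated by $|X|$ elements. This remains true if we
enlarge $X$ by two disjoint copies $\bar z'$ and $\bar z''$ of $\bar z$.
Let $\bar x$ list the enlarged set, let $n$ be its size, and write
$s=s(\bar x,\bar z)$. Since $s\notin\F(X)$ and the added variables do
not occur in $s$,
\begin{equation}\label{padding}
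s(\bar x,\bar z')\neq s(\bar x,\bar z'').
\end{equation}
Let $\bar p(\bar x,\bar z)$ be an $n$-tuple that generates $\gen{X,s}$.
The equations that express $\bar x$ and $s$ in terms of $\bar p$ are
identities of $\V$. So, in any member of $\V$, the subalgebra
$\gen{\bar p(\bar b,\bar c)}$ contains $\bar b$ and $s(\bar b,\bar c)$.

Take further disjoint copies $\bar z_1,\bar z_2,\dots$ of $\bar z$. We
construct algebras $S_j\leq\F(\bar x,\bar z_1,\dots,\bar z_j)$ of rank
$n$, starting with $S_0=\F(\bar x)$. Given $S_j$, choose a basis
$\bar b$ of it and put $S_{j+1}=\gen{\bar p(\bar b,\bar z_{j+1})}$. This
algebra is $n$-generated and contains $S_j$, so it has rank $n$ by
\eqref{rank}. It also contains $s(\bar b,\bar z_{j+1})$. If that element
lay in $S_j$, it would be unchanged by all substitutions for
$\bar z_{j+1}$. This would contradict \eqref{padding}, as $\bar b$ is
independent. Thus $S_j\subsetneq S_{j+1}$.

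The union of the $S_j$ is free and is not finitely generated. Some $S_j$
therefore contains $n+1$ independent elements, contrary to
\eqref{rank}.
\end{proof}

\section{Parameters and the Hamiltonian property}\label{ham_sec}

Fix a set $Y$ of size $\aleph_1$, whose elements we call
\textbf{parameters}. Put $A=\F(Y)$, and put $A[X]=\F(Y\cup X)$ for any
set $X$ of variables disjoint from $Y$. An \textbf{extension} is an
algebra $S$ with $A\leq S\leq A[X]$ for some $X$. An \textbf{$A$-map} is
a homomorphism that fixes $A$ pointwise. The \textbf{support} $\supp(s)$
of $s\in A[X]$ is the least set $X'\subseteq X$ with $s\in A[X']$. It is
finite.

Given finitely many elements of $A[X]$ and a finite set $D\subseteq X$,
we may \textbf{freeze} $D$, that is, replace its members by distinct
parameters that do not occur in the given elements. This is an $A$-map.
On the given elements it is just a renaming of free generators, so it
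keeps them distinct and deletes $D$ from their supports. In particular,
we may identify the elements of $A[X]$ with polynomial operations of
$A$.

The first lemma is proved by a closing-off argument, of the kind used
for projective modules in \cite{kaplansky} and for almost free algebras
in \cite{mekler-shelah}.

\begin{lm}\label{split}
If $S$ is an extension and $\pi\colon A[Z]\to S$ is a surjective
$A$-map, then there is an $A$-map $\sigma\colon S\to A[Z]$ with
$\pi\sigma=\mathrm{id}$.
\end{lm}

\begin{proof}
Any $A$-map $A[Z']\to S$ lifts through any surjective one, so it is
enough to find one such pair $\pi,\sigma$.

Let $S\leq A[X]$. For $i<\omega_2$ take disjoint copies $X_i$ of $X$ and
the corresponding copies $S_i\leq A[X_i]$ of $S$. Let $P$ be the
subalgebra of $A[\bigcup X_i]$ generated by all the $S_i$. It has a
basis $B$. Choose $B_0\subseteq B$ of size at most $\aleph_1$ with
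$A\leq\gen{B_0}$. Then choose $j$ so that $X_j$ meets the support of no
element of $B_0$.

Fix $0\in A$. Identifying $X_j$ with $X$ and sending all other variables
to $0$ gives an $A$-map $\tau\colon P\to S$. It maps $B_0$ into $A$ and
maps $S_j$ isomorphically onto $S$. Regard $Z=B\setminus B_0$ as a set
of variables. Define a homomorphism $\lambda\colon P\to A[Z]$ by
$\lambda(b)=\tau(b)$ for $b\in B_0$ and $\lambda(b)=b$ for $b\in Z$. It
agrees with $\tau$ on $\gen{B_0}$, so it is an $A$-map. Let
$\pi\colon A[Z]\to S$ be the $A$-map with $\pi(b)=\tau(b)$ for $b\in Z$.
Then $\pi\lambda=\tau$, and we may take
$\sigma=\lambda\circ(\tau|_{S_j})^{-1}$.
\end{proof}

\begin{lm}\label{disjoint}
Let $A\leq S\leq A[X]$, where $|X|=m$ is finite, and let
$\varphi\colon S\to A[Z]$ be an $A$-map. Then $\varphi(S)$ does not
contain $m+1$ elements with nonempty, pairwise disjoint supports.
\end{lm}

\begin{proof}
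Let $s_1,\dots,s_l\in A[Z]$ have nonempty, pairwise disjoint supports.
We show by induction on $l$ that
\begin{equation}\label{additive}
\rk\gen{Y_0,s_1,\dots,s_l}=|Y_0|+l
\end{equation}
for all sufficiently large finite $Y_0\subseteq Y$. This suffices. For
if the $s_i$ lie in $\varphi(S)$ and $Y_0$ is large, then this algebra
is an image of a subalgebra of $\F(Y_0\cup X)$, and \eqref{rank} gives
$l\leq m$.

The case $l=0$ is clear. For $l>0$ put $\bar s=(s_1,\dots,s_{l-1})$. Let
$\pi\colon A[\bar v]\to\gen{A,\bar s}$ send a tuple $\bar v$ of new
variables to $\bar s$, and let $\sigma$ be the section given by
Lemma~\ref{split}. Take $Y_0\neq\emptyset$ so large that
\eqref{additive} holds for $\bar s$ and that all parameters occurring in
$s_1,\dots,s_l$ and in $\sigma(\bar s)$ belong to $Y_0$. Let $\bar w$ be
a basis of $T=\gen{Y_0,\bar s}$.

Now $\sigma(T)$ is a retract of $\F(Y_0\cup\bar v)$ with basis
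$\sigma(\bar w)$. By \eqref{retract}, the set
$\sigma(\bar w)\cup(Y\setminus Y_0)$ is independent, and hence so is
$\bar w\cup(Y\setminus Y_0)$. Let $D=\supp(s_l)$. Freezing $D$ with
parameters outside $Y_0$ fixes $\bar w$, so $\bar w\cup D$ is
independent too. Since $s_l\in\gen{\bar w,D}\setminus\gen{\bar w}$,
Lemma~\ref{jump} gives $\rk\gen{\bar w,s_l}=|\bar w|+1$. This is
\eqref{additive}.
\end{proof}

\begin{thm}\label{hamiltonian}
For every term $t(y,\bar x)$ there is a ternary term $k$ such that
\begin{equation}\label{klukovits}
\V\models k(t(y',\bar x),y',y)\approx t(y,\bar x).
\end{equation}
\end{thm}

\begin{proof}
Let $\bar x$ have length $m$, and let $S\leq A[\bar x]$ be generated by
$A$ and all $t_y:=t(y,\bar x)$ with $y\in Y$. Choose $A$-maps
$\pi\colon A[Z]\to S$ and $\sigma\colon S\to A[Z]$ with
$\pi\sigma=\mathrm{id}$, and put $Z_y=\supp\sigma(t_y)$. By the
$\Delta$-system lemma \cite[Chapter~II]{kunen}, there are an uncountable
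$Y'\subseteq Y$ and a finite $D\subseteq Z$ such that
$Z_y\cap Z_{y'}=D$ for all distinct $y,y'\in Y'$.

At most $m$ of the elements $y\in Y'$ have $Z_y\neq D$. Otherwise,
following $\sigma$ by a freezing of $D$ would contradict
Lemma~\ref{disjoint}. Choose $y_1,\dots,y_l$ with
$\pi(D)\subseteq\gen{A,t_{y_1},\dots,t_{y_l}}$. Then choose $y\in Y'$,
different from all the $y_i$, with $Z_y=D$. We have
\[
t_y=\pi\sigma(t_y)\in\gen{A,\pi(D)}\subseteq
\gen{Y,t_{y_1},\dots,t_{y_l}}.
\]
Apply the endomorphism of $\F(Y\cup\bar x)$ that fixes $y$ and $\bar x$
and sends all other parameters to a single parameter $y'\neq y$. It
shows that $t_y\in\gen{t_{y'},y',y}$, which is \eqref{klukovits}.
\end{proof}

The identities \eqref{klukovits} are those by which Klukovits
\cite{klukovits} characterized Hamiltonian varieties. We recall their
standard consequences. Applying them one variable at a time gives, for
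each term $t(\bar y,\bar x)$, a term $k$ with
$k(t(\bar y',\bar x),\bar y',\bar y)\approx t(\bar y,\bar x)$. It
follows at once that $\V$ is abelian. It also follows that a unary
polynomial that maps one element of a subalgebra into that subalgebra
maps all of its elements into it. Hence $\V$ is \textbf{Hamiltonian}:
every nonempty subalgebra of a member of $\V$ is a congruence class.

\section{Essentially unary or affine}\label{dich_sec}

In this section ``polynomial'' means a polynomial operation of $A$.

\begin{lm}\label{idem}
Let $\alpha$ be a nonconstant unary polynomial. There is a polynomial
$e(x)=e(x,\bar y)$, given by a term and a tuple $\bar y$ of $n\geq1$
distinct parameters, such that
\begin{enumerate}
\item $e\alpha=\alpha$ and $ee=e$;
\item $f\alpha=g\alpha$ implies $fe=ge$ for all unary polynomials $f,g$;
\item $\gen{\bar y,e(x,\bar y)}$ is a retract of $\F(\bar y,x)$ of rank
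$n+1$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\pi\colon A[x]\to\gen{A,\alpha(x)}$ send $x$ to $\alpha(x)$. Let
$\sigma$ be the section given by Lemma~\ref{split}, and put
$e(x)=\sigma(\alpha(x))$. Applying $\pi$ gives $e\alpha=\alpha$.
Applying $\sigma$ to $f(\alpha(x))=g(\alpha(x))$ gives (2). Taking $f=e$
and $g=\mathrm{id}$ in (2) gives $ee=e$. So $x\mapsto e(x,\bar y)$
defines a retraction of $\F(\bar y,x)$. Since $e\alpha=\alpha$, the
polynomial $e$ is not constant, and Lemma~\ref{jump} gives the rank.
\end{proof}

\begin{lm}\label{domain}
A composite of two nonconstant unary polynomials is nonconstant.
\end{lm}

\begin{proof}
Suppose that $g$ and $\alpha$ are nonconstant and $g\alpha$ is constant.
Take $e$, $\bar y$ and $n$ from Lemma~\ref{idem}. Then $ge$ is constant.
Let $\bar v$ be an $n$-tuple of new variables and put $B=A[\bar v,x]$.
The $A$-map $B\to B$ that fixes $\bar v$ and sends $x$ to $e(x,\bar y)$
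takes $g(x)$ into $A$. By Theorem~\ref{hamiltonian} its image is
\[
\gen{A,\bar v,e(x,\bar y)}=\gen{A,\bar v,e(x,\bar v)}.
\]
By Lemma~\ref{idem}(3) and \eqref{retract}, the algebra on the right has
a basis consisting of $Y$ and $n+1$ further elements. It is therefore
isomorphic to $B$ by an $A$-map. So there is a surjective $A$-map
$\pi\colon B\to B$ with $\pi(g(x))\in A$.

Let $\tau$ be an $A$-map with $\pi\tau=\mathrm{id}$, and put
$g_j=\tau^j(g(x))$. Then $\pi^j(g_i)\in A$ for $i<j$, whereas
$\pi^j(g_j)=g(x)\notin A$. Thus $g_j\notin\gen{g_0,\dots,g_{j-1}}$ for
all $j$. But all the $g_j$ lie in the finitely generated algebra
$\F(Y_0\cup\bar v\cup\{x\})$, where $Y_0$ is the set of parameters
occurring in $g(x)$, $\tau(\bar v)$ and $\tau(x)$. This contradicts the
chain condition.
\end{proof}

\begin{thm}\label{dichotomy}
$\V$ is essentially unary or affine.
\end{thm}

\begin{proof}
Assume that $\V$ is not essentially unary. Since $\V$ is abelian, it
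suffices to find a Maltsev term. Fix $0\in A$.

\begin{clm}\label{symmetric}
There are binary polynomials $d,h$, a nonconstant unary polynomial
$\alpha$, and an element $c\in A$ such that $d(x,a)$ is nonconstant for
each $a\in A$, and
\begin{gather}
h(x,0)=h(0,x)=\alpha(x),\qquad \alpha(0)=c,\label{h1}\\
d(h(x,z),\alpha(x))=d(\alpha(z),c).\label{h2}
\end{gather}
\end{clm}

\cproof
Some binary polynomial $t$ depends on both of its variables. By the term
condition, $t(x,0)$ and $t(0,x)$ are nonconstant.
Theorem~\ref{hamiltonian} gives a term $k$ with
$k(t(x,z'),z',z)=t(x,z)$. The polynomial $\gamma(x)=k(x,0,0)$ fixes all
values of $t(x,0)$, so it is nonconstant. Put
\[
d(x,z)=k(t(0,x),z,0),\qquad c=t(0,0).
\]
Then $d(x,x)=c$, and $d(x,0)=\gamma(t(0,x))$ is nonconstant by
Lemma~\ref{domain}. By the term condition, every $d(x,a)$ is
nonconstant.

Put $h(x,z)=d(d(x,0),d(0,z))$ and $\alpha(x)=h(x,0)=d(d(x,0),c)$. Then
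$\alpha(0)=c$, and $\alpha$ is nonconstant by Lemma~\ref{domain}. The
polynomial $d(d(x,z),d(0,z))$ is independent of $z$ when $x=0$, hence
for every $x$. Comparing $z=0$ with $z=x$ gives $h(x,0)=h(0,x)$.
Finally, $d(h(x,z),h(x,0))$ is independent of $x$ when $z=0$, hence for
every $z$. Comparing it with its value at $x=0$ gives \eqref{h2}.
\cqed

\begin{clm}\label{grid}
There is a binary polynomial $p$ with $h(x,z)=p(\alpha(x),\alpha(z))$.
\end{clm}

\cproof
Take variables $x_i$ for $i<\omega$ and $z_j$ for $j<\omega_1$. Let $S$
be the extension generated by $A$ and all the elements $\alpha(x_i)$,
$\alpha(z_j)$ and $h(x_i,z_j)$. Choose $A$-maps $\pi\colon A[Z]\to S$
and $\sigma\colon S\to A[Z]$ with $\pi\sigma=\mathrm{id}$. Put
$D_i=\supp\sigma(\alpha(x_i))$ and $E_j=\supp\sigma(\alpha(z_j))$. By
\eqref{h2},
\[
d\bigl(\sigma(h(x_i,z_j)),\,\sigma(\alpha(x_i))\bigr)=
d\bigl(\sigma(\alpha(z_j)),\,c\bigr).
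\]
Suppose that some $\xi\notin D_i\cup E_j$ lies in the support of
$\sigma(h(x_i,z_j))$. Freezing all other variables in this equation
gives $d(f(\xi),a)=d(b,c)$, with $f$ nonconstant and $a,b\in A$. This
contradicts Lemma~\ref{domain}. So the support is contained in
$D_i\cup E_j$, and applying $\pi$ gives
\begin{equation}\label{span}
h(x_i,z_j)\in\gen{A,\pi(D_i),\pi(E_j)}.
\end{equation}

The set $\bigcup_{i<\omega}\pi(D_i)$ is countable, so we can choose $j$
such that $z_j$ is in the support of none of its elements. The set
$\pi(E_j)$ is finite, so we can then choose $i$ such that $x_i$ is in
the support of none of its elements. Let $\theta$ be the $A$-map that
fixes $x_i$ and $z_j$ and sends all other variables to $0$. On
$\pi(D_i)$ it agrees with the $A$-map that sends every variable except
$x_i$ to $0$. By \eqref{h1}, the latter maps $S$ into
$\gen{A,\alpha(x_i)}$. In the same way, $\theta$ maps $\pi(E_j)$ into
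$\gen{A,\alpha(z_j)}$. Applying $\theta$ to \eqref{span} now gives
$h(x_i,z_j)\in\gen{A,\alpha(x_i),\alpha(z_j)}$.
\cqed

Take $e$, $\bar y$ and $n$ from Lemma~\ref{idem} for this $\alpha$, and
put $U=e(A)$.

\begin{clm}\label{local}
There is a ternary polynomial $\mu$ with $\mu(u,v,v)=u=\mu(v,v,u)$ for
all $u,v\in U$.
\end{clm}

\cproof
By \eqref{h1} and Claim~\ref{grid},
$p(\alpha(x),c)=\alpha(x)=p(c,\alpha(x))$. Lemma~\ref{idem} gives
$c\in U$ and $p(u,c)=u=p(c,u)$ for $u\in U$. Choose a term $k'$ with
$k'(p(x,z'),z',z)=p(x,z)$, and put
\[
\mu(x_1,x_2,x_3)=k'(p(x_1,x_3),x_2,c).
\]
Let $u,v\in U$. Then $\mu(u,v,v)=p(u,c)=u$. Also
\[
\mu(v,v,c)=k'(p(c,v),v,c)=p(c,c)=\mu(c,c,c).
\]
By the term condition,
$\mu(v,v,u)=\mu(c,c,u)=k'(p(u,c),c,c)=u$.
\cqed

\begin{clm}\label{full}
There are polynomials $f,g_1,\dots,g_l$ with
$x=f(eg_1(x),\dots,eg_l(x))$.
\end{clm}

\cproof
Let $\mathcal W$ be the subvariety of $\V$ defined by the identity
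$e(x,\bar v)\approx e(x',\bar v)$. The algebra
$T=\gen{\bar y,e(x,\bar y)}$ is isomorphic to $\F(n+1)$, so its largest
quotient in $\mathcal W$ is $\F_{\mathcal W}(n+1)$. In that quotient the
generator $e(x,\bar y)=e(e(x,\bar y),\bar y)$ is identified with
$e(y_1,\bar y)$. So $\F_{\mathcal W}(n+1)$ is generated by the $n$
images of $\bar y$. By Lemma~\ref{monotone}, $\mathcal W$ is trivial.

Let $B=A[x]$, and let $B_0$ be the subalgebra generated by $A$ and all
$e(b,\bar y)$ with $b\in B$. Since $\V$ is Hamiltonian, $B_0$ is a class
of a congruence $\psi$. On $B/\psi$ the operation $e(-,\bar y/\psi)$ is
constant, so $B/\psi\in\mathcal W$ by the term condition. Hence $B/\psi$
is trivial, and $x\in B_0$.
\cqed

By Claims~\ref{local} and~\ref{full}, the polynomial
\[
f\bigl(\mu(eg_1(x_1),eg_1(x_2),eg_1(x_3)),\dots,
\mu(eg_l(x_1),eg_l(x_2),eg_l(x_3))\bigr)
\]
satisfies the Maltsev identities on all of $A$. Since $A$ is free of
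infinite rank, these identities hold in $\V$ when the parameters are
read as variables. Replacing every parameter by $x_1$ yields a Maltsev
term for $\V$.
\end{proof}

\section{Free algebras in unary and affine varieties}\label{free_sec}

We now describe the two families that occur in the main theorem.

Let $M$ be a monoid and let $C$ be a left $M$-set, possibly empty. Write
$\mathcal U(M,C)$ for the variety of left $M$-sets with a constant for
each element of $C$, subject to the relations that hold in $C$. Its free
algebra over $X$ is $C\sqcup(M\times X)$. Consider the condition
\begin{enumerate}
\item[(U)] Every nonempty left ideal of $M$ has the form $Ma$ for some
$a$ such that $m\mapsto ma$ is injective.
\end{enumerate}
Apart from the convention about constants, the next lemma is the
Noetherian case of a problem solved by Skornyakov \cite{skornyakov}.

\begin{lm}\label{unary}
\emph{(The unary case.)} $\mathcal U(M,C)$ is a locally Noetherian
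Schreier variety if and only if $M$ satisfies \textup{(U)}.
\end{lm}

\begin{proof}
The subalgebras of $\F(X)$ are the sets
$C\sqcup\bigsqcup_{x\in X}(L_x\times\{x\})$, where each $L_x$ is a left
ideal or is empty. If (U) holds, choosing one generator $a$ for each
nonempty $L_x$ gives a basis of size at most $|X|$.

Conversely, let $L$ be a nonempty left ideal. By Lemma~\ref{equiv}, the
subalgebra $C\sqcup(L\times\{x\})$ of $\F(x)$ is free of rank $1$. Its
free generator has the form $(a,x)$, and $a$ is as required by (U).
\end{proof}

Next let $R$ be a nonzero ring, $N$ a left $R$-module, and
$\varepsilon\colon N\to R$ a linear map. For a set $X$, let
$\lambda\colon R^{(X)}\to R$ be the sum of the coordinates, and put
\begin{equation}\label{affinefree}
\F(X)=\{\,l+u\in R^{(X)}\oplus N \mid \lambda(l)+\varepsilon(u)=1\,\}.
\end{equation}
The expressions $\sum r_xx+u$ in these sets form a clone under
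substitution, whose constants are the $u\in N$ with $\varepsilon(u)=1$.
Write $\mathcal A(R,N,\varepsilon)$ for the corresponding variety. It is
affine, and its free algebras are given by \eqref{affinefree}.

Every nontrivial affine variety $\V$ that satisfies the conclusion of
\eqref{pseudo} is term equivalent to one of this form. To see this, let
$A$ be a $\V$-free algebra of infinite rank. It is polynomially
equivalent to a faithful module $P$ over some ring $R$. By
\cite[Proposition~2.6]{clones}, as recalled in \cite[Section~3]{KMS},
there is a submodule $N\leq R\oplus P$ such that the term operations of
$A$ are exactly the operations $\sum r_ix_i+p$ with
$(1-\sum r_i,\,p)\in N$. Take $\varepsilon$ to be the first projection.
(Affine clones are also described by such triples in \cite{KKS2}.)

Put $I=\varepsilon(N)$, a left ideal of $R$, and consider the conditions
\begin{enumerate}
\item[(A1)] For every left ideal $J$, the module $R\oplus J$ has a basis
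whose members all have first coordinate in $1+I$.
\item[(A2)] Every nonzero left ideal $J$ with $J+I=R$ is generated by
one element of $1+I$.
\end{enumerate}
We will use two standard facts. A left Noetherian domain has uniform
dimension $1$. If all left ideals of a ring are projective, then every
submodule of a free module is a direct sum of copies of left ideals
(Kaplansky's theorem, \cite[(2.24)]{lam}).

\begin{lm}\label{affine}
\emph{(The affine case.)} Let $R$ be a domain. Then
$\mathcal A(R,N,\varepsilon)$ is a locally Noetherian Schreier variety
if and only if $R$ is left Noetherian and \textup{(A1)} and
\textup{(A2)} hold.
\end{lm}

\begin{proof}
Write $\hat\varepsilon(l+u)=\lambda(l)+\varepsilon(u)$. For a submodule
$L\leq R^{(X)}$ put $S_L=\F(X)\cap(L\oplus N)$. This is a subalgebra,
and it is nonempty exactly when $\lambda(L)+I=R$. In that case $S_L$
determines $L$, because for $s\in S_L$ and $w\in L\oplus N$ we have
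$w+(1-\hat\varepsilon(w))s\in S_L$. A family of elements $l_j+u_j$
generates $S_L$ for $L=\sum Rl_j$, so every subalgebra has this form.
The empty subalgebra, if there is one, is $\F(\emptyset)$.

A nonempty $S_L$ is freely generated by the $l_j+u_j$, $j\in\Lambda$,
exactly when the $l_j$ form a basis of $L$. Indeed, the induced map
$\F(\Lambda)\to\F(X)$ is the restriction of a linear map
$R^{(\Lambda)}\oplus N\to R^{(X)}\oplus N$ that fixes $N$ and preserves
$\hat\varepsilon$. The kernel of this linear map lies in
$\ker\hat\varepsilon$, and $\F(\Lambda)$ is a coset of
$\ker\hat\varepsilon$. So the restriction is injective if and only if
the linear map is, that is, if and only if the $l_j$ are linearly
independent. Consequently the variety is Schreier if and only if
\begin{equation}\label{criterion}
\parbox{0.82\textwidth}{every $L\leq R^{(X)}$ with $\lambda(L)+I=R$ has
a basis on which $\lambda$ takes values in $1+I$.}
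\end{equation}

Suppose that the variety is locally Noetherian and Schreier. For a left
ideal $J$ take $L=Rx\oplus J(y-x)$. The chain condition in $\F(x,y)$
shows that $R$ is left Noetherian, and \eqref{criterion} gives (A1).
Taking $L=Jx$ gives (A2), since a basis of a nonzero left ideal has one
element.

Conversely, suppose that $R$ is left Noetherian and that (A1) and (A2)
hold. The description of the subalgebras shows that the variety is
locally Noetherian. By (A1), all left ideals are projective. The
following is a version of the usual Steinitz argument.

\begin{clm}\label{steinitz}
A direct sum of two or more nonzero left ideals is free.
\end{clm}

\cproof
Let $J\neq0$ be a left ideal, and let $\mathfrak a$ be the sum of the
images of all linear maps $J\to R$. This is a two-sided ideal, and
$\mathfrak aJ=J$ because $J$ is projective. From $R\oplus J\cong R^2$ we
get $R/\mathfrak a\cong(R/\mathfrak a)^2$. As $R$ is left Noetherian,
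$\mathfrak a=R$.

Now let $J$ and $J'$ be nonzero left ideals. Choose a linear map
$J\oplus J'\to R$ whose image $J_0$ is maximal. Then
$J\oplus J'\cong J_0\oplus J_1$, where $J_1$ is a nonzero left ideal by
Kaplansky's theorem and a count of uniform dimensions. By maximality,
every linear map $J_1\to R$ has its image in $J_0$. The previous
paragraph gives $J_0=R$, so $J\oplus J'$ is free by (A1). Longer finite
sums are free by induction and (A1). Infinite sums can be grouped into
pairs.
\cqed

We verify \eqref{criterion}. If $I=R$, then all left ideals are
principal by (A2). So $L$ is free, and any basis will do. If $I\neq R$,
then (A2) gives $\lambda(L)=Ra$ with $0\neq a\in1+I$. Thus
$L=Rl_0\oplus K$, where $\lambda(l_0)=a$ and $K=L\cap\ker\lambda$. If
$K$ has a basis $(k_j)$, then $l_0$ and the $l_0+k_j$ form the required
basis of $L$. Otherwise $K$ is isomorphic to a left ideal, by
Kaplansky's theorem and Claim~\ref{steinitz}. Then (A1) gives a basis of
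$L$ consisting of elements $a'l_0+k$ with $a'\in1+I$ and $k\in K$. On
these $\lambda$ takes the values $a'a\in1+I$.
\end{proof}

In most familiar situations the two conditions simplify.

\begin{lm}\label{twosided}
Let $R$ be a left Noetherian domain and let $I$ be a two-sided ideal.
Then \textup{(A1)} and \textup{(A2)} hold if and only if every left
ideal of $R$ is principal and every unit of $R/I$ is the image of a unit
of $R$.
\end{lm}

\begin{proof}
Assume (A1) and (A2), and let $J\neq0$ be a left ideal. If $I=R$, then
$J$ is principal by (A2). Otherwise, reduce the basis in (A1) modulo
$I$. We obtain a two-element basis of $(R/I)\oplus(J/IJ)$ with both
first coordinates equal to $1$. The difference of these two elements is
a basis of $J/IJ$. So $J$ maps onto $R/I$, and by projectivity there is
a linear map $f\colon J\to R$ with $f(J)+I=R$. The map $f$ is nonzero
and splits over its image, so it is injective because $J$ is uniform.
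Hence $J\cong f(J)$ is principal by (A2).

Now assume that all left ideals are principal. Then (A1) holds: for
$J=Rb\neq0$ use the basis $(1,0),(1,b)$. The generators of $Ra\neq0$ are
the elements $ua$ with $u$ a unit. Also, $Ra+I=R$ if and only if $a$ is
left invertible, and hence invertible, in the left Noetherian ring
$R/I$. So (A2) says exactly that units of $R/I$ lift to units of $R$.
\end{proof}

\section{The Main Theorem}\label{main_sec}

\begin{thm}\label{main}
The following are equivalent for a nontrivial variety $\V$.
\begin{enumerate}
\item $\V$ is a locally Noetherian Schreier variety.
\item $\V$ is Schreier, and $\F_{\V}(\omega)$ embeds in no $\F_{\V}(n)$
with $n$ finite.
\item $\V$ is Schreier, and for each finite $n$ every subalgebra of
$\F_{\V}(n)$ has rank at most $n$.
\item $\V$ is term equivalent to
\begin{enumerate}
\item $\mathcal U(M,C)$, where $M$ satisfies \textup{(U)} and $C$ is any
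left $M$-set, or
\item $\mathcal A(R,N,\varepsilon)$, where $R$ is a left Noetherian
domain and $I=\varepsilon(N)$ satisfies \textup{(A1)} and \textup{(A2)}.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
[(1)$\Leftrightarrow$(2)$\Leftrightarrow$(3)] This is Lemma~\ref{equiv}.

[(4)$\Rightarrow$(1)] This follows from Lemmas~\ref{unary}
and~\ref{affine}.

[(1)$\Rightarrow$(4)] By Theorem~\ref{dichotomy}, $\V$ is essentially
unary or affine.

Suppose that $\V$ is essentially unary. Let $M$ be the set of
nonconstant unary term operations, and let $C=\F_{\V}(\emptyset)$. By
Lemma~\ref{domain}, $M$ is a monoid under composition, and it acts on
$C$. By \eqref{pseudo}, each element of $\F_{\V}(X)$ either belongs to
$C$ or equals $m(x)$ for a unique pair $(m,x)\in M\times X$. So $\V$ is
term equivalent to $\mathcal U(M,C)$, and (U) holds by
Lemma~\ref{unary}.

Suppose that $\V$ is affine. By \eqref{pseudo} and the discussion
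following \eqref{affinefree}, it is term equivalent to some
$\mathcal A(R,N,\varepsilon)$, where $R$ acts faithfully on the algebra
$A$ of Section~\ref{ham_sec}. Applying Lemma~\ref{domain} to the
polynomials $x\mapsto rx$ shows that $R$ is a domain.
Lemma~\ref{affine} gives the remaining conditions.
\end{proof}

\begin{cor}\label{alternative}
If $\V$ is any Schreier variety, then $\V$ is essentially unary, or $\V$
is affine, or $\F_{\V}(\omega)$ embeds in $\F_{\V}(n)$ for some finite
$n$. \qed
\end{cor}

\begin{cor}\label{pid}
Let $\V$ be a variety that is not essentially unary.
\begin{enumerate}
\item If $\V$ has a constant, then it is locally Noetherian and Schreier
if and only if it is term equivalent to the variety of left $R$-modules
with constants from a fixed module $C$, where $R$ is a principal left
ideal domain.
\item If $\V$ is idempotent, then it is locally Noetherian and Schreier
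if and only if it is term equivalent to the variety of affine spaces
over a principal left ideal domain.
\end{enumerate}
\end{cor}

\begin{proof}
The variety $\mathcal A(R,N,\varepsilon)$ has a constant exactly when
$I=R$. In that case $N\cong R\oplus C$ for $C=\ker\varepsilon$, and
\eqref{affinefree} is the module $R^{(X)}\oplus C$ with the elements of
$C$ as constants. The variety is idempotent exactly when $N=0$, and then
$I=0$. In both cases $I$ is two-sided and units lift, so
Theorem~\ref{main} and Lemma~\ref{twosided} apply.
\end{proof}

\section{Closing Remarks}\label{closing}

The classification of locally finite Schreier varieties in \cite{KMS}
can be read off from Theorem~\ref{main}. In a finite monoid satisfying
(U), every nonempty left ideal has $|M|$ elements, so the monoid is a
group. A finite domain is a field, and then $I$ is $0$ or $R$. These are
the $G$-sets and the two vector space cases of that paper.

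Without local finiteness there are examples of new kinds. The bicyclic
monoid $\gen{a,b\mid ab=1}$ satisfies (U), since its nonempty left
ideals are the $Ma^j$ and $a^jb^j=1$. So nonconstant unary terms need
not be injective. For $m\geq0$, consider the variety whose clone
consists of the operations $\sum r_ix_i$ of abelian groups with
$\sum r_i\equiv1\pmod m$. It is
$\mathcal A(\mathbb Z,m\mathbb Z,\varepsilon)$, where $\varepsilon$ is
the inclusion. By Lemmas~\ref{affine} and~\ref{twosided}, it is Schreier
exactly when $m\in\{0,1,2,3,4,6\}$.

Unary and affine algebras appear in several earlier classifications.
Urbanik's description of independence algebras \cite{urbanik} assumes
the exchange property for the generation of subalgebras, which already
fails for $\mathbb Z$-modules. Free acts and free modules are the
standard examples of the basis algebras of Fountain and Gould
\cite{fountain-gould}. Kearnes, Kiss and Szendrei \cite{KKS} showed that
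if all finitely generated members of a nontrivial variety are free, then
it is the variety of sets, pointed sets, vector spaces or affine spaces.

The Schreier varieties of groups, found by Neumann and Wiegold
\cite{neumann-wiegold}, show both sides of
Corollary~\ref{alternative}. Abelian groups and elementary abelian
$p$-groups are the cases $R=\mathbb Z$ and $R=\mathbb F_p$ of
Corollary~\ref{pid}, while the variety of all groups satisfies the third
alternative. We make no attempt to classify the varieties on that side.
For linear algebras see \cite{burgin,dotsenko-umirbaev}.

We finish with two examples that mark the limits of
Corollary~\ref{alternative}. The first shows that there is no uniform
bound on $n$.

\begin{ex}
For $m\geq2$, let $\V_m$ have one operation $f(x_0,\dots,x_m)$, required
to equal $x_0$ whenever two of its arguments coincide. Its free algebras
consist of the terms in which no subterm has two equal arguments. By
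induction on length, a subalgebra $S$ of a free algebra is freely
generated by those of its elements that are not of the form
$f(s_0,\dots,s_m)$ with distinct $s_i\in S$. So $\V_m$ is Schreier. It
is not essentially unary. It is not affine either, since $f$ is a
projection on its two-element members. But $\F_{\V_m}(n)$ has only $n$
elements when $n\leq m$.
\end{ex}

The second shows that ``Schreier'' cannot be weakened to ``Nielsen''. It
is modeled on the eventual translations that define Houghton's groups
\cite{houghton}.

\begin{ex}\label{nielsen_ex}
For a finite set $X$, let $H(X)$ be the set of maps
$s\colon\mathbb N\to X\times\mathbb N$ for which there are $x\in X$ and
$r\in\mathbb Z$ with $s(i)=(x,i+r)$ for all large $i$. Call this $x$ the
\emph{row} of $s$. Each $s$ defines an $X$-ary operation on
$\{0,1\}^{\mathbb N}$: if $s(i)=(x',j)$, then coordinate $i$ of the
output is coordinate $j$ of the argument $x'$. These operations form a
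clone. The variety $\mathcal H$ that it determines has
$\F_{\mathcal H}(X)=H(X)$.

The subalgebra generated by $s_1,\dots,s_m$ consists of all $s\in H(X)$
whose range lies in the union $D$ of the ranges of the $s_i$. The set
$D$ contains almost all of $\{x\}\times\mathbb N$ for $l$ values of $x$,
where $1\leq l\leq|X|$, and has finitely many other points. So $D$ can
be partitioned into the ranges of $l$ injective members of $H(X)$, and
these form a basis of the subalgebra. Thus $\mathcal H$ is Nielsen, and
every finitely generated subalgebra of $\F_{\mathcal H}(n)$ has at most
$n$ generators.

The map that sends $s$ to its row is a homomorphism from $H(X)$ onto the
set $X$, with all operations acting as projections. It follows that
$\F_{\mathcal H}(n+1)$ needs $n+1$ generators, so neither it nor
$\F_{\mathcal H}(\omega)$ embeds in $\F_{\mathcal H}(n)$. It also
follows that $\mathcal H$ is not affine. Finally, $\mathcal H$ is not
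essentially unary, because one of its operations takes coordinate $0$
from one argument and the other coordinates from a second.
\end{ex}

Two questions remain open. Is every locally Noetherian Nielsen variety
a Schreier variety? And do (A1) and (A2) force all left ideals of $R$ to
be principal even when $I$ is not two-sided?

\end{document}
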